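\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem*{Thm}{Theorem}
\newtheorem*{Lem}{Lemma}
\newtheorem*{Cor}{Corollary}

\newcommand{\K}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Dd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\newenvironment{enuma}{\begin{enumerate}[$(a)$]}{\end{enumerate}}

\title[Prime potentials and minimal relations]{From the prime decomposition of a potential to the minimal relations of a jacobian algebra}
\author{Claude}
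\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a potential on a quiver is, up to right equivalence and in a unique way, a direct sum of prime potentials, provided that the field has characteristic zero or the jacobian algebra is finite dimensional. The nonzero derivatives of this sum form a system of minimal relations. In the finite dimensional case, the prime summands correspond to the blocks of the singularity category. We deduce the minimal relations of an arbitrary cluster tilted algebra from its quiver, and the toral part of the first Hochschild cohomology group for every rigid potential with finite dimensional jacobian algebra.
\end{abstract}
\maketitle

\section*{Introduction}

The aim of this paper is to put a potential into a normal form from which one can read the minimal relations of its jacobian algebra, the blocks of its singularity category and the toral part of its first Hochschild cohomology group. Jacobian algebras are studied in \cite{DWZ}. They include the cluster tilted algebras of \cite{BMR07}, see \cite{BIRS,K11}.

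Two questions lead to this normal form. The first concerns relations. The cyclic derivatives of a potential generate the ideal of relations, but they can be redundant \cite[4.3]{BT}. Finding a system of minimal relations is recorded as an open problem in \cite[2.4]{ABTV} for cluster tilted algebras, and in \cite[1.2]{ABDLS} for jacobian algebras in general. Solutions were known for representation-finite cluster tilted algebras \cite{BMR06}, for cyclically oriented ones \cite{BT} and for unpunctured surfaces \cite{ABCP}.

The second concerns the \emph{potential invariant} $N_W$, which counts the classes of cycles of $W$ when cycles sharing an arrow are declared equivalent. Assem, Bustamante, Trepode and Valdivieso \cite{ABTV} proved that $N_W=\dim\HH^1(B)$ if $B$ is a cluster tilted algebra which is cyclically oriented or of type $\tilde{\mathbb D}$ or $\tilde{\mathbb E}$. In general, $N_W$ depends on the way $W$ is written: if $a$ and $a'$ are parallel, then substituting $a+a'$ for $a$ in $abc+a'b'c'$ merges two classes. One would like to know which intrinsic quantity it measures.

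A sum of potentials is \emph{direct} if no arrow occurs in two of its terms. We call a nonzero potential on $Q$ \emph{prime} if no potential right equivalent to it omits an arrow of $Q$ or is a direct sum of two nonzero potentials. Our main result answers both questions.

\subsection*{Theorem A}{\it Let $W$ be a potential on a quiver $Q$, with jacobian algebra $J$. Assume that the field has characteristic zero or that $J$ is finite dimensional. Then there is a partition $Q^0\sqcup Q^1\sqcup\dots\sqcup Q^N$ of the arrows, with $Q^0$ possibly empty, such that $W$ is right equivalent to
\[W_1\oplus\dots\oplus W_N,\]
where $W_i$ is a prime potential on $Q^i$. Moreover:
\begin{enuma}
\item The pairs $(Q^i,W_i)$ are unique up to order and right equivalence, and $N$ is the largest value of the potential invariant on the right equivalence class of $W$.
\item The derivatives $\Dd_aW_i$, for $1\le i\le N$ and $a\in Q^i$, form a system of minimal relations of $J$.
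\item The number of arrows from $x$ to $y$ in $Q^0$ is the multiplicity of the projective module $P_y$ as a direct summand of $\rad P_x$.
\item If $J$ is finite dimensional, then its singularity category has exactly $N$ blocks, namely the singularity categories of the jacobian algebras of the $(Q^i,W_i)$.
\end{enuma}}

\medskip

Some hypothesis is needed, as the potential $a^p$ on one loop in characteristic $p\geq3$ shows. The proof also settles the question raised in \cite[1.2]{ABDLS}: for any triangular algebra of global dimension at most two, each decomposition of the relation bimodule comes from a decomposition of a Keller potential, see \ref{ss:Keller}.

For a cluster tilted algebra, the set $Q^0$ can be described in terms of the quiver alone. Let $q_{xy}$ be the number of arrows from $x$ to $y$ in $Q$. Suppose that some sequence of mutations at points other than $x$ and $y$ yields a quiver having arrows from $x$ to $y$ which lie on no oriented cycle. We then let $f_{xy}$ be the number of these arrows. Otherwise, we set $f_{xy}=0$.

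\subsection*{Theorem B}{\it Let $B=\End_\C(T)$ be any cluster tilted algebra, with quiver $Q$.
\begin{enuma}
\item The number $f_{xy}$ is well defined. It is the dimension of the space of irreducible morphisms $T_y\to T_x$ in the cluster category $\C$, and
\[\dim\Ext^2_B(S_y,S_x)=q_{xy}-f_{xy}.\]
\item Let $Q^\circ$ be obtained from $Q$ by deleting $f_{xy}$ arrows from $x$ to $y$, for all $x,y$. If $W$ is a generic potential on $Q^\circ$, then $B$ is the jacobian algebra of $(Q,W)$, and the $\Dd_aW$ with $a\in Q^\circ$ form a system of minimal relations.
\item If $B$ is the relation extension of the tilted algebra $C$, then one can also take for $W$ a suitable Keller potential of $C$. Its derivatives generate the ideal of relations in the path algebra itself, without completion.
\end{enuma}}

\medskip

We next return to Hochschild cohomology. Let $X(Q,W)$ be the $2$-complex obtained from $Q$ by attaching a disc along each cycle occurring in $W$. Let $\rho(Q,W)$ be the largest first Betti number of $X(Q,W')$, for $W'$ right equivalent to $W$.

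\subsection*{Theorem C}{\it Let $W$ be a rigid potential on a connected quiver $Q$, with finite dimensional jacobian algebra $J$ and $N$ prime summands. Then $\rho=\rho(Q,W)$ is invariant under mutation, and the maximal tori of the outer automorphism group of $J$ have dimension $N+\rho$. Consequently
\[\dim\HH^1(J)\geq N+\rho,\]
with equality if $J$ is constricted and the characteristic is zero. In particular, $\HH^1(J)=0$ if and only if $Q$ is a tree.}

\medskip

For a marked surface of genus $g$ with $b\geq1$ boundary components, we find $\rho=2g+b-1$, see \ref{ss:ex2}. Theorem C accounts only for the toral part of $\HH^1(J)$, and the inequality can be strict. Maximal tori in $\HH^1$ are related to fundamental groups in \cite{BR}.

Our main tool applies to every algebra given by a quiver with relations: the algebra is a free product if and only if its bimodule of differentials is decomposable, see \ref{ss:split}. The model for this is the splitting theory of groups due to Stallings and Dunwoody \cite{St,Du}. Likewise, Theorem A is an analogue of the prime decomposition of $3$-manifolds and of Poincar\'e complexes \cite{Mi,Tu}, and of Harrison's decomposition of forms \cite{Ha}. For finite dimensional $J$, the \emph{number} of minimal relations can also be extracted from the stable Calabi--Yau property of Keller and Reiten \cite{KR}. What is needed in addition is that every redundant relation can be removed by a change of coordinates.

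Section 1 fixes the notation and Section 2 treats free products. Sections 3, 4 and 5 contain the proofs of Theorems A, B and C.

\section{Preliminaries}

\subsection{Notation}\label{ss:not}
Throughout, $\K$ is an algebraically closed field and $Q$ is a finite quiver, possibly with loops. Paths are composed from left to right and modules are right modules. We denote by $F$ the complete path algebra of $Q$, by $R$ the span of the trivial paths $e_x$ and by $\m$ the ideal generated by the arrows. Unadorned tensor products are taken over $R$.

An \emph{algebra} is a quotient $A=F/I$, where $I\subseteq\m^2$ is a closed ideal. We write $\rr$ for its radical, $P_x=e_xA$, and $S_x$ for the top of $P_x$. Morphisms of algebras are the identity on $R$ and preserve radicals. We let $\e$ be the projection onto $R$. The algebra $A$ is \emph{constricted} if $\dim e_xAe_y=1$ whenever there is an arrow from $x$ to $y$.

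The spaces attached to $A$ are inverse limits of finite dimensional ones. We always take linear maps to be continuous, subspaces and ideals to be closed, and products and tensor products to be completed; convergent infinite sums are allowed. With these conventions, images are closed, subspaces have complements, and finitely generated modules have projective covers and satisfy the Krull--Schmidt theorem. We often use Nakayama's lemma: if $I'$ and $I''$ are ideals and $I'\subseteq I''+\m I'+I'\m$, then $I'\subseteq I''$.

A \emph{system of minimal relations} is a family of elements of the spaces $e_xIe_y$ whose classes form a basis of $I/(\m I+I\m)$. It generates $I$. If $A$ is finite dimensional, then exactly $\dim\Ext^2_A(S_x,S_y)$ of its members lie in $e_xIe_y$.

A \emph{system of coordinates} is the image of the set of arrows under an automorphism of $F$. We treat its members as arrows. \emph{Gradings} take values in a free abelian group of finite rank and put $R$ in degree zero, so they amount to actions of tori. A grading of $A$ lifts to $F$ once we choose coordinates whose classes in $A$ are homogeneous.

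\subsection{Differentials and Hochschild cohomology}\label{ss:diff}
Let $P=\bigoplus_aA\,da\,A$ be the projective bimodule with a summand $Ae_x\otimes_\K e_yA$ for each arrow $a\colon x\to y$. Let $d\colon F\to P$ be the derivation which vanishes on $R$ and sends $a$ to $da$. There is an exact sequence of bimodules
\begin{equation}\label{eq:res}
0\longrightarrow I/I^2\overset{d}{\longrightarrow}P\longrightarrow A\otimes A\longrightarrow A\longrightarrow0,
\end{equation}
in which $da$ is sent to $a\otimes1-1\otimes a$. For finite dimensional $A$, see \cite{BK}. The general case follows by passing to the limit over the $A/\rr^n$.

We put $K=d(I)$ and call $\Omega_A=P/K$ the \emph{bimodule of differentials}. It is the kernel of the multiplication $A\otimes A\to A$, and $P$ is its projective cover. Bimodule morphisms $\Omega_A\to M$ correspond to derivations $A\to M$ vanishing on $R$. For $M=A$, these derivations modulo the inner ones form $\HH^1(A)$.

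It follows from \eqref{eq:res} that $d$ is injective on $\m/I^2$. Indeed, if $c\in\m$ and $dc=0$, then $c\otimes1=1\otimes c$ in $A\otimes A$, so that $c\in I$.

\subsection{Potentials}\label{ss:pot}
A \emph{potential} $W$ is a possibly infinite linear combination of oriented cycles of length at least three, taken up to rotation. The derivative $\Dd_a$ sends a cycle to the sum of the paths $vu$, over all its factorisations $uav$. The \emph{jacobian ideal} $I$ is generated by the $\Dd_aW$, and $J=F/I$ is the \emph{jacobian algebra}. Two potentials are \emph{right equivalent} if an automorphism of $F$ maps one to the other. It then maps one jacobian ideal onto the other \cite[3.7]{DWZ}. The potential is \emph{rigid} if each oriented cycle lies in $I+[F,F]$, a condition which depends only on $J$.

The following lemma is \cite[4.10]{DWZ}. We recall the argument because we allow loops.

\begin{Lem}
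If $W'-W\in I^2$, then $W'$ has jacobian ideal $I$ and is right equivalent to $W$.
\end{Lem}

\begin{proof}
Since $I\subseteq\m^2$, the derivatives of an element of $I^2$ lie in $\m I+I\m$. The first claim follows by Nakayama's lemma.

Put $I^{(n)}=\sum_{i+j=n}\m^iI\m^j$ and $G_n=\sum_{i+j=n}I^{(i)}I^{(j)}$. If $W'-W\in G_n$, then, up to rotation, $W'-W=\sum_a\xi_a\Dd_aW$ with $\xi_a\in I^{(n)}$ parallel to $a$. Let $\theta$ be the automorphism $a\mapsto a-\xi_a$. It induces the identity on each $I^{(i)}/I^{(i+1)}$, and the terms of $\theta(W)$ containing two of the $\xi_a$ lie in $G_{n+1}$, because $W\in\m^3$. Hence $\theta(W')-W\in G_{n+1}$. We start with $n=0$ and iterate. The composition of the automorphisms converges.
\end{proof}

\section{Free products}

\subsection{Definition}\label{ss:free}
Let $Q^1\sqcup\dots\sqcup Q^s$ be a partition of a system of coordinates into nonempty sets. Let $F_i\subseteq F$ be the complete path algebra with all the points of $Q$ and the arrows of $Q^i$, let $\m_i$ be its radical, and let $p_i\colon F\to F_i$ be the retraction which kills the other arrows. Put $I_i=I\cap F_i$ and $A_i=F_i/I_i$. We say that $A$ is the \emph{free product} of the $A_i$ if the $I_i$ generate $I$.

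In this case, $p_i$ induces a retraction $A\to A_i$, and $A$ is the product of $R$ and the spaces of \emph{alternating words}
\[\rr_{i_1}\otimes\dots\otimes\rr_{i_n}\qquad(n\geq1,\ i_t\neq i_{t+1}),\]
where $\rr_i=\rad A_i$. Let $X_i$ be spanned by the alternating words which begin and end outside $A_i$. Separating the first and last letters of a word, we get
\begin{equation}\label{eq:words}
A=A_i\oplus(A_i\otimes X_i\otimes A_i)\qquad\text{and}\qquad A=A_i\otimes Y_{ij}\otimes A_j\quad(i\neq j),
\end{equation}
for suitable $R$-bimodules $Y_{ij}$. Since $K$ is generated by the $d(I_i)$, we have
\begin{equation}\label{eq:Omega}
\Omega_A=M_1\oplus\dots\oplus M_s,\qquad M_i=A\otimes_{A_i}\Omega_{A_i}\otimes_{A_i}A.
\end{equation}
By \eqref{eq:words}, $M_j$ is projective as an $A_i$-bimodule whenever $j\neq i$.

\subsection{The splitting theorem}\label{ss:split}
We now prove the converse of \eqref{eq:Omega}.

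\begin{Thm}
Assume that $\Omega_A=M'_1\oplus M'_2$, with both summands nonzero. Then, in suitable coordinates, $A$ is a free product of two algebras, and $M_i\simeq M_i'$ for $i=1,2$. If $A$ and the $M'_i$ are graded, then the coordinates can be chosen homogeneous.
\end{Thm}

\begin{proof}
The decomposition lifts to the projective cover: $P=P'_1\oplus P'_2$ and $K=(K\cap P'_1)\oplus(K\cap P'_2)$. So $I=L_1+L_2$, where $L_i=\{r\in I\mid dr\in P'_i\}$. After a linear change of arrows, there is a partition $Q^1\sqcup Q^2$ such that $P'_i$ is generated by elements congruent to the $da$, $a\in Q^i$, modulo the radical.

Let $\tilde P=\bigoplus_aF\,Da\,F$, with its derivation $D\colon F\to\tilde P$, be defined as in \ref{ss:diff} for the algebra $F$. We lift the above generators to elements
\[\omega_a=Da+\sum u\,Db\,v\]
of $\tilde P$. Here and below, the sum depends on $a$, and in each term $b$ is an arrow and $u,v$ are scalar multiples of paths, not both trivial.

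For two endomorphisms $f,g$ of $F$, define
\[\langle f,g\rangle\colon\tilde P\to\m,\qquad u\,Db\,v\mapsto f(u)\bigl(f(b)-g(b)\bigr)g(v).\]
By telescoping, $\langle f,g\rangle(Dr)=f(r)-g(r)$. If $r\in L_i$, then $Dr$ lies in the sum of $I\tilde P+\tilde PI$ and the subbimodule generated by the $\omega_a$, $a\in Q^i$. Therefore
\begin{equation}\label{eq:key}
\langle f,g\rangle(\omega_a)=0\text{ for all }a\in Q^i\quad\Longrightarrow\quad(f-g)(L_i)\subseteq f(I)\,\m+\m\,g(I).
\end{equation}

We look for an endomorphism $\f$ such that $\langle\mathrm{id},\f\rangle(\omega_a)=0$ for $a\in Q^1$ and $\langle\f,\e\rangle(\omega_a)=0$ for $a\in Q^2$. These conditions read
\begin{align*}
\f(a)&=a+\sum u\,\bigl(b-\f(b)\bigr)\,\f(v)&&(a\in Q^1),\\
\f(a)&=-\sum\f(u)\,\f(b)\,\e(v)&&(a\in Q^2).
\end{align*}
Modulo $\m^{n+1}$, the right hand sides depend only on $\f$ modulo $\m^n$. So there is a unique solution, and it induces on $\m/\m^2$ the projection onto the span of $Q^1$. By \eqref{eq:key},
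\[(\mathrm{id}-\f)(L_1)\subseteq I\m+\m\f(I)\qquad\text{and}\qquad\f(L_2)\subseteq\f(I)\m.\]
Nakayama's lemma, applied to the ideal generated by $\f(I)$, gives $\f(I)\subseteq I$. Consequently $\f(r)\equiv r$ modulo $\m I+I\m$ for every $r\in L_1$.

On the finite dimensional algebra $F/\m^n$, the Fitting decomposition of $\f$ is the sum of a subalgebra and an ideal. The projection onto this subalgebra is a morphism of algebras and a polynomial in $\f$. These projections are compatible, so they define an idempotent endomorphism $\pi_1$ of $F$. It preserves $I$, it agrees with $\f$ on $\m/\m^2$, and $\pi_1(r)\equiv r$ modulo $\m I+I\m$ for $r\in L_1$. For $a\in Q^2$ we have $\pi_1(a)\in\m^2$, and hence $\pi_1(a)\in\pi_1(\m)^2$. Thus $\pi_1(F)$ is generated by the $\pi_1(a)$ with $a\in Q^1$.

Exchanging the two indices, we obtain in the same way an endomorphism $\pi_2$. The elements $\pi_i(a)$, for $i=1,2$ and $a\in Q^i$, are congruent to the arrows modulo $\m^2$, so they form a system of coordinates. In these coordinates $F_i=\pi_i(F)$. The subspaces $\pi_i(L_i)\subseteq I\cap F_i$ together span $I/(\m I+I\m)$, and so they generate $I$. Hence $A$ is a free product.

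The summands $M_i$ and $M_i'$ have the same image in the top of $\Omega_A$. So both projections $M_i\to M_i'$ are surjective, and they are bijective by a count of dimensions modulo the powers of the radical. In the graded case, we choose the $\omega_a$ homogeneous. Then $\f$ is homogeneous by uniqueness, and so are $\pi_1$ and $\pi_2$.
\end{proof}

\subsection{Indecomposable factors}\label{ss:factors}

\begin{Cor}
In suitable coordinates, $A$ is a free product of algebras $A_1,\dots,A_s$ such that each $\Omega_{A_i}$ and each $M_i$ is indecomposable. If $A$ is graded, then these coordinates can be chosen homogeneous.
\end{Cor}

\begin{proof}
We apply theorem \ref{ss:split} to the factors until each $\Omega_{A_i}$ is indecomposable. Then $M_i$ is indecomposable as well, because the retraction onto $A_i$ gives $A_i\otimes_AM_i\otimes_AA_i\simeq\Omega_{A_i}$, and this functor preserves tops.

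In the graded case, we need to know that a decomposable $\Omega_A$ has a graded decomposition. The torus acts on the semisimple quotient of $\End\Omega_A$ by inner automorphisms, so it fixes a nontrivial idempotent there. Since taking invariants is exact, this idempotent lifts to a fixed one.
\end{proof}

The bimodule $M_i$ is projective if and only if $I_i=0$, by \eqref{eq:res}. In this case $Q^i$ consists of a single arrow, which we call \emph{free}.

\subsection{Blocks of the singularity category}\label{ss:blocks}
For a finite dimensional algebra $A$, let $\Dsg(A)=\mathrm D^b(\operatorname{mod}A)/\mathrm K^b(\operatorname{proj}A)$. Its \emph{blocks} are the indecomposable factors in a decomposition as a product of triangulated categories.

\begin{Thm}
Let $A$ be finite dimensional and Gorenstein of dimension at most one, decomposed as in corollary \ref{ss:factors}. Then $\Dsg(A)$ is the product of the categories $\Dsg(A_i)$ with $I_i\neq0$, and these are its blocks.
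\end{Thm}

\begin{proof}
By \eqref{eq:words}, induction from $A_i$ and restriction to $A_i$ are exact and preserve projective modules. So they give adjoint functors between the singularity categories. Let $M$ be an $A_i$-module. Again by \eqref{eq:words}, $M\otimes_{A_i}A$ is the direct sum of $M$ and a projective over $A_i$, and it is projective over $A_j$ for $j\neq i$. Thus the induction functors are fully faithful and their images are mutually orthogonal. For an $A$-module $M$, the exact sequence
\[0\to\bigoplus_iM\otimes_{A_i}\Omega_{A_i}\otimes_{A_i}A\to M\otimes A\to M\to0\]
shows that $M$ is a direct sum of objects of these images. Hence $\Dsg(A)\simeq\prod_i\Dsg(A_i)$. The factors with $I_i=0$ vanish. Let $N$ be the number of the others.

The enveloping algebra $A^e$ is Gorenstein. Write $A^*=\Hom_\K(A,\K)$, which has projective dimension at most one. For $n\geq1$,
\[\Ext^n_{A^e}(\Omega_A,A^e)=\Ext^{n+1}_{A^e}\bigl(A,\Hom_\K(A^*,A)\bigr)=\Ext^{n+1}_A(A^*,A)=0.\]
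So $\Omega_A$ is a maximal Cohen--Macaulay bimodule. If $I_i\neq0$, then its summand $M_i$ is not projective and therefore has infinite projective dimension. The same is then true of $\Omega_{A_i}$, so $A_i$ has infinite global dimension and $\Dsg(A_i)\neq0$.

It remains to show that $\Dsg(A)$ is not a product of more than $N$ nonzero categories. By \cite{Bu}, the stable endomorphism algebra of $\Omega_A$ is the endomorphism algebra of $A\simeq\Omega_A[1]$ in $\Dsg(A^e)$. For a finite dimensional algebra over $\K$, Keller's theorem \cite[Theorem 1.1]{K18} identifies the latter with $\HH^0$ of the dg enhancement of $\Dsg(A)$. A product decomposition of $\Dsg(A)$ with $n$ nonzero factors gives $n$ nonzero orthogonal idempotents in this $\HH^0$. Since $\Omega_A$ has exactly $N$ nonprojective indecomposable summands, $n\leq N$.
\end{proof}

\section{Proof of Theorem A}

In this section, $W$ is a potential with jacobian ideal $I$, and $A=J$.

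\subsection{Removing the mixed cycles}\label{ss:mixed}

\begin{Lem}
Suppose that $J$ is a free product of algebras $J_i=F_i/I_i$, and put $W_i=p_i(W)$. Assume that the characteristic is zero, or that $J$ is finite dimensional, or that the coordinates have integer degrees for which $W$ is homogeneous of degree one. Then $\sum_iW_i$ is right equivalent to $W$ and has jacobian ideal $I$. Moreover, $I_i$ is the jacobian ideal of $W_i$ in $F_i$.
\end{Lem}

\begin{proof}
Put $U=W-\sum_iW_i$. By lemma \ref{ss:pot}, the first claim follows once we know that $U\in I^2$. The second then follows by applying $p_i$.

For $a\in Q^i$ we have $\Dd_aW_i=p_i(\Dd_aW)\in I_i$. So the derivatives of $U$ lie in $I$. Choose decompositions of $R$-bimodules, homogeneous in the third case,
\[\m_i=C_i\oplus I_i,\qquad I_i=E_i\oplus I_i^2.\]
The potential $U$ is a sum of cyclic words of length at least two, whose letters lie in the $\m_i$ and in which cyclically adjacent letters have different indices. Modulo $I^2$, we have $U\equiv U_0+U_1$. Here the words of $U_0$ have all their letters in the $C_i$, while those of $U_1$ have one letter in some $E_i$ and the others in the $C_j$. The derivatives of $U_0+U_1$ still lie in $I$.

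Fix $i$. For each word of $U_0+U_1$ and each of its letters $c$ of index $i$, rotate the word into the form $cw$, and let $\bar w\in X_i$ be the class of $w$ in $J$. Let
\[\nu_i=\sum c\otimes\bar w\in(C_i\oplus E_i)\otimes_{R^e}X_i\]
be the sum of all these terms. If $a\in Q^i$ and $\sum u\,da\,v$ is the $da$-component of $dc$, computed for the algebra $J_i$, then the letter $c$ contributes $\sum v\bar wu$ to the class of $\Dd_a(U_0+U_1)$. This element lies in the subspace $J_i\otimes X_i\otimes J_i$ of $J$. So the vanishing of these classes for all $a\in Q^i$ means that $(d\otimes1)(\nu_i)=0$. Since $d$ is injective on $C_i\oplus E_i$ by \ref{ss:diff}, we get $\nu_i=0$.

The component of $\nu_i$ in $E_i\otimes_{R^e}X_i$ is the part of $U_1$ having a letter in $E_i$. Hence $U_1=0$. The remaining components of the $\nu_i$ say that the sum of all rotations of the words of $U_0$ is zero. In characteristic zero, this gives $U_0=0$. The same holds in the third case, because a word of degree one in homogeneous letters is not a proper power, so that its rotations are distinct. If $J$ is finite dimensional, then there is no cyclic word with letters in the $C_i$ at all, because its powers would be linearly independent in $J$.
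\end{proof}

\subsection{Symmetry of the second derivatives}\label{ss:sym}
If $\sum p\otimes q$ is the coefficient of $db$ in $d\Dd_cW$, then $\sum q\otimes p$ is the coefficient of $dc$ in $d\Dd_bW$. Indeed, both sums run over the ways of rotating a cycle of $W$ into the form $cpbq$. This is the self-duality of Ginzburg's bimodule complex \cite{Gi}. We use it as follows.

Let $V$ be a potential whose derivatives lie in $I$. For each arrow $a$, choose an expression
\begin{equation}\label{eq:expr}
\Dd_aV\equiv\sum u\,(\Dd_bW)\,v\pmod{I^2}.
\end{equation}
Define an endomorphism $g$ of $P$ by $g(db)=\sum v\,da\,u$, where the sum runs over all arrows $a$ and over the terms of \eqref{eq:expr} which involve $b$. We claim that
\begin{equation}\label{eq:g}
g(d\Dd_cW)=d\Dd_cV\quad\text{for every arrow }c.
\end{equation}
By \eqref{eq:expr}, the coefficient of $dc$ in $d\Dd_aV$ is $\sum uq\otimes pv$, with $p,q$ as above. By symmetry for $V$, the coefficient of $da$ in $d\Dd_cV$ is $\sum pv\otimes uq$. This is also the coefficient of $da$ in $\sum p\,g(db)\,q$, which proves \eqref{eq:g}.

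\begin{Lem}
Assume that $I\neq0$ and that $\Omega_J$ is indecomposable.
\begin{enuma}
\item The $\Dd_aW$ form a system of minimal relations.
\item On the space of potentials whose derivatives lie in $I$, there is a linear form $\lambda$ such that $V$ has jacobian ideal $I$ if and only if $\lambda(V)\neq0$.
\end{enuma}
\end{Lem}

\begin{proof}
(a) Otherwise we have $\sum\gamma_b\Dd_bW\in\m I+I\m$, where $b$ runs over the arrows parallel to some arrow $a$, and the scalars $\gamma_b$ are not all zero. This gives an expression \eqref{eq:expr} for $V=0$ and the arrow $a$. For the other arrows, take the empty sum. Then $g$ maps $P$ to $J\,da\,J$, and $g(db)\equiv\gamma_b\,da$ modulo the radical. So $g$ maps $P$ onto $J\,da\,J$, and it kills $K$ by \eqref{eq:g}. Hence $\Omega_J$ has a projective summand. Being indecomposable, it is projective, and $I=0$, a contradiction.

(b) By (a), there is a unique scalar matrix $\gamma(V)$, linear in $V$, such that $\Dd_aV\equiv\sum_b\gamma_{ab}(V)\Dd_bW$ modulo $\m I+I\m$. It is invertible if and only if $V$ has jacobian ideal $I$. By \eqref{eq:g}, $g$ preserves $K$, so it induces an endomorphism of $\Omega_J$. This endomorphism acts on the top through the matrix $\gamma(V)$. Since $\End\Omega_J$ is local, $\gamma(V)$ has a single eigenvalue $\lambda(V)$, which depends linearly on $V$.
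\end{proof}

\subsection{Existence, minimal relations and blocks}\label{ss:exist}
From now until \ref{ss:count}, we assume the hypothesis of Theorem A. Decompose $J$ as in corollary \ref{ss:factors}. Let $Q^0$ be the set of free arrows, and number the other factors from $1$ to $N$. By lemma \ref{ss:mixed}, $W$ is right equivalent to the sum of its restrictions to the factors. The restriction to a free arrow is zero: this is clear unless the arrow is a loop, and then $J$ is infinite dimensional, the characteristic is zero, and a potential with zero derivative vanishes. So we may assume that $W=W_1\oplus\dots\oplus W_N$. Each $W_i$ is prime, since otherwise $\Omega_{J_i}$ would be decomposable by \eqref{eq:Omega}.

Applied to a prime potential, this argument shows conversely that its bimodule of differentials is indecomposable and not projective. It also shows that a nonzero potential has at least one nonprojective summand in this bimodule. So a direct sum of $n$ nonzero potentials which is right equivalent to $W$ gives at least $n$ nonprojective summands of $\Omega_J$, and $n\leq N$. This proves the second claim of (a).

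The $I_i$ generate $I$, and the retractions $p_i$ show that
\[I/(\m I+I\m)=\bigoplus_iI_i/(\m_iI_i+I_i\m_i).\]
Thus (b) follows from lemma \ref{ss:sym}(a). A finite dimensional jacobian algebra is Gorenstein of dimension at most one \cite{Am,KY,KR}, so (d) follows from theorem \ref{ss:blocks}.

\subsection{Uniqueness}\label{ss:unique}
Suppose that $W=\bigoplus W_i=\bigoplus W_i'$ are two decompositions into prime potentials, in two systems of coordinates. We mark with a dash the objects attached to the second. Counting each arrow which is omitted as a separate factor, we get from \ref{ss:exist} two decompositions of $\Omega_J$ into indecomposable summands. By the Krull--Schmidt theorem, we can number them so that each composition $M_j\to\Omega_J\to M'_j$ is an isomorphism. Looking at the tops, we see that $p_j'$ restricts to an isomorphism $F_j\to F_j'$.

Let $i\neq j$ be the indices of two prime summands, and let $f\colon J\to J_j'$ be induced by $p'_j$. We claim that $f(\rr_i)=0$. Let $\delta\colon J_i\to M_j'$ be the component in $M_j'$ of the derivation $z\mapsto z\otimes1-1\otimes z$. The bimodule $M_j'\simeq M_j$ is projective over $J_i$ by \ref{ss:free}, and $\Omega_{J_i}$ has no projective summand. Hence the morphism $\Omega_{J_i}\to M'_j$ defined by $\delta$ takes values in the radical, that is,
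\[\delta(J_i)\subseteq\rr_iM_j'+M_j'\rr_i.\]
Consider the map $J\otimes J\to J_j'$ given by $u\otimes v\mapsto f(u)\e(v)$. It sends $z\otimes1-1\otimes z$ to $f(z)$ for $z\in\rr$, and it maps $\Omega_J$ into $\rr'_j$. It kills $\Omega_J\rr$, as well as $M_l'$ for $l\neq j$. Therefore $f(\rr_i)\subseteq f(\rr_i)\rr_j'$, and the claim follows from Nakayama's lemma.

Thus $p_j'(\m_i)\subseteq I_j'$, and $p_j'(W_i)\in(I_j')^2$. We conclude that
\[W_j'=p_j'(W)\equiv p_j'(W_j)\pmod{(I_j')^2}.\]
By lemma \ref{ss:pot}, $W_j'$ is right equivalent to $W_j$. This completes the proof of (a).

\subsection{Counting the free arrows}\label{ss:count}
By \eqref{eq:res} and \eqref{eq:Omega}, we have
\[\rad P_x=S_x\otimes_J\Omega_J=\bigoplus_iS_x\otimes_JM_i.\]
A free arrow from $x$ to $y$ contributes a summand $P_y$. To prove (c), we must show that the submodule $M$ generated by the other arrows starting at $x$ has no projective summand.

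Let $a$ and $b$ run over the arrows outside $Q^0$ which respectively start and end at $x$. Write $\Dd_bW=\sum_aa\,h_{ba}$. Then $\Dd_aW=\sum_bh_{ba}\,b$. A surjection $M\to P_y$ would send the generators $a$ to classes of elements $\sigma_a\in e_yF$, not all in $\m$, such that $\sum_a\sigma_ah_{ba}\in I$ for every $b$. Hence
\[\sum_a\sigma_a\Dd_aW=\sum_b\Bigl(\sum_a\sigma_ah_{ba}\Bigr)b\in I\m.\]
This contradicts (b), and completes the proof of Theorem A.\qed

\subsection{Keller potentials}\label{ss:Keller}
Let $C$ be a finite dimensional algebra of global dimension at most two whose quiver is acyclic. Choose a system of minimal relations $r_1,\dots,r_t$, and add a \emph{new} arrow $\alpha_i$ antiparallel to each $r_i$. The \emph{Keller potential} is $W=\sum\alpha_ir_i$. Give degree one to the new arrows and degree zero to the old ones. Then $J$ is the completed tensor algebra over $C$ of the \emph{relation bimodule} $E=\Ext^2_C(C^*,C)$, placed in degree one \cite{K11}. If $C$ is tilted, then $J$ is the cluster tilted algebra $C\ltimes E$, see \cite{ABS}.

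The second claim below was proved in \cite{ABDLS} when $C\ltimes E$ is a cluster tilted algebra which is cyclically oriented or of type $\tilde{\mathbb A}$.

\begin{Cor}
Let $E=E'\oplus E''$ as $C$-$C$-bimodules, where a summand may be zero. In any characteristic, $C$ has a presentation and a system of minimal relations whose Keller potential $W$ has the following properties. Its nonzero derivatives form a system of minimal relations of $J$. Moreover $W=W'\oplus W''$, where the new arrows of $W'$ and $W''$ generate $E'$ and $E''$ respectively.
\end{Cor}

\begin{proof}
Refine the grading of $J$ by putting $E'$ in degree $(1,0)$ and $E''$ in degree $(0,1)$. Choose coordinates which are homogeneous for the original grading of $F$ and whose classes are bihomogeneous, and apply the graded form of corollary \ref{ss:factors}. The potential still has total degree one. By lemma \ref{ss:mixed}, we may replace it by $\sum W_i$ without changing $I$. The term corresponding to a free arrow is zero, because a proper power of a loop cannot have degree one. As in \ref{ss:exist}, lemma \ref{ss:sym}(a) gives the first property.

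Now $W=\sum\alpha\,\Dd_\alpha W$, where $\alpha$ runs over the $t$ coordinates of total degree one. These $t$ derivatives generate the degree zero part of $I$. So they form a system of minimal relations for $C$, and $W$ is its Keller potential. In particular, no new arrow is free.

Write $W_i=W_i'+W_i''$ according to the bidegree. Since $I_i$ is bihomogeneous, it contains the derivatives of both terms. By lemma \ref{ss:sym}(b), one of them, say $W_i'$, has jacobian ideal $I_i$. By lemma \ref{ss:sym}(a), every arrow of $Q^i$ occurs in $W_i'$. So $Q^i$ has no arrow of degree $(0,1)$, and $W_i''=0$. Grouping the $W_i$ by bidegree gives the second property.
\end{proof}

\section{Proof of Theorem B}

\subsection{Rigid potentials}\label{ss:rigid}
The next lemma is a standard orbit argument, and it explains the word ``generic'' in Theorem B. For more on finite determinacy and rigidity, see \cite{HZ}.

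\begin{Lem}
Let $W$ be a rigid potential on $Q$ such that $\m^L\subseteq I$ for some $L$. Then every rigid potential on $Q$ is right equivalent to $W$. The rigid potentials form the preimage of a dense open subset of the space of potentials modulo $\m^{2L}$.
\end{Lem}

\begin{proof}
The algebraic group of automorphisms of $F/\m^{2L}$ acts on this finite dimensional space. The differential of the orbit map at $W'$ sends a family of elements $\xi_a\in\m$, parallel to the arrows, to $\sum\xi_a\Dd_aW'$. If $W'$ is rigid, then $Q$ has no loops and every cycle has this form up to rotation. So the orbit of $W'$ is open and dense, and it coincides with that of $W$. Since $\m^{2L}\subseteq I^2$, lemma \ref{ss:pot} shows that every potential whose class lies in this orbit is right equivalent to $W$.
\end{proof}

\subsection{Irreducible morphisms between rigid objects}\label{ss:irr}
Let $\C$ be the cluster category of a hereditary algebra $H$. We use the following facts from \cite{BMRRT}. The Auslander--Reiten quiver of $\C$ consists of a transjective component and of the regular components of $H$. The latter are stable tubes or of type $\mathbb{ZA}_\infty$, see \cite{Ri}. A rigid $H$-module is rigid in $\C$, and every basic rigid object is a summand of a cluster tilting object.

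\begin{Lem}
Let $X\to Y$ be an irreducible morphism between indecomposable objects of $\C$ such that $X\oplus Y$ is rigid. Then $X\oplus Y$ is a summand of a cluster tilting object in whose quiver the arrows between $X$ and $Y$ lie on no oriented cycle.
\end{Lem}

\begin{proof}
If $X$ and $Y$ are transjective, take a section containing both. It is a cluster tilting object with an acyclic quiver.

Otherwise, $X$ and $Y$ are regular modules. By duality, we may assume that the morphism is a monomorphism. Then $X=X_l$ and $Y=X_{l+1}$ lie on a ray $X_1\subset X_2\subset\cdots$, where $X_m$ has quasi-length $m$. Put $X_0=0$. The almost split sequences are
\[0\to X_m\to X_{m+1}\oplus\tau^{-1}X_{m-1}\to\tau^{-1}X_m\to0.\]

Let $Z$ be an indecomposable regular module of quasi-length greater than $m$. We claim that every morphism $X_m\to Z$ extends to $X_{m+1}$. It factors through the middle term above. By induction on $m$, applied to the neighbouring ray, its component $\tau^{-1}X_{m-1}\to Z$ extends to $\tau^{-1}X_m$. The mesh relation then gives the claim.

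Take $Z=\tau Y$. Since $\Hom_H(Y,\tau Y)=0$, we get $\Hom_H(X_m,\tau Y)=0$ for $m\leq l+1$. As $\tau X_{m'}\subseteq\tau Y$ for $m'\leq l+1$, the module $X_1\oplus\dots\oplus X_{l+1}$ is rigid. Complete it to a cluster tilting object $T'$.

For $m\leq l$, consider the almost split triangle
\[\tau X_m\to\tau X_{m+1}\oplus X_{m-1}\to X_m\to\tau X_m[1].\]
We have $\Hom_\C(T',\tau X_{m+1})=\Ext^1_\C(T',X_{m+1})=0$. So every radical morphism $T'\to X_m$ factors through $X_{m-1}$. Following irreducible morphisms of $\operatorname{add}T'$ backwards from $X_l$, we thus meet only $X_{l-1},\dots,X_1$, and then stop. Hence no oriented cycle passes through $X=X_l$.
\end{proof}

\subsection{Proof of the theorem}
Let $T'$ be a cluster tilting object containing $T_x\oplus T_y$, and put $B'=\End_\C(T')$. Then $B'$ is the jacobian algebra of a rigid potential \cite{BIRS}, and $\operatorname{mod}B'\simeq\C/(T'[1])$ by \cite{BMR07}. Since $\Hom_\C(T_y,T'[1])=0$, we have
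\[\Irr_\C(T_y,T_x)=\Irr_{B'}(P_y,P_x).\]
The dimension $n$ of this space is the multiplicity of $P_y$ in $\rad P_x$. By Theorem A(c), $n$ is the number of free arrows from $x$ to $y$ for $B'$, whatever the choice of $T'$.

The quivers of these algebras $B'$ are exactly those obtained from $Q$ by mutations at points other than $x$ and $y$. Indeed, exchanging a summand mutates the quiver \cite{BMR08}. Moreover, applying the reduction of \cite[Section 2]{BMR08} twice identifies the objects $T'$ with the cluster tilting objects of another cluster category, whose exchange graph is connected \cite{BMRRT}.

If, in one of these quivers, the arrows from $x$ to $y$ lie on no oriented cycle, then they are all free, and their number is $n$. If $n>0$, then such a quiver exists by lemma \ref{ss:irr}. So $f_{xy}$ is well defined and equals $n$. Theorem A(b) gives the formula for $\Ext^2$, which proves (a).

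By Theorem A, some rigid potential on $Q$ involves only the arrows of $Q^\circ$. By lemma \ref{ss:rigid}, a generic potential $W$ on $Q^\circ$ is then rigid on $Q$ and has jacobian algebra $B$. The $\Dd_aW$ with $a\in Q^\circ$ generate its jacobian ideal, and by (a) their number is that of a system of minimal relations. This proves (b).

For (c), take the Keller potential of corollary \ref{ss:Keller}. By (a), it omits exactly $f_{xy}$ arrows from $x$ to $y$. The old arrows form an acyclic quiver, so each homogeneous component of $\K Q$ is finite dimensional and is unchanged by completion. Hence the quotient of $\K Q$ by the derivatives agrees with $B$ in every degree.\qed

\subsection{Examples}
\begin{enuma}
\item Let $Q$ have arrows $a_1,\dots,a_p\colon1\to2$ and $b_1,\dots,b_q\colon2\to3$, and $r\geq pq\geq1$ arrows from $3$ to $1$. Mutation at $2$ gives an acyclic quiver with $r-pq$ arrows from $3$ to $1$. So $f_{31}=r-pq$, although these arrows lie on chordless oriented cycles of $Q$. One can take $W=\sum a_ib_jc_{ij}$, and there are $p+q+pq$ minimal relations.

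\item The algebra of type $\tilde{\mathbb D}_4$ in \cite[Section 3]{ABTV} has arrows
\[\alpha\colon2\to4,\quad\beta\colon4\to3,\quad\gamma\colon2\to3,\quad\lambda\colon3\to5,\quad\delta\colon5\to2,\quad\mu\colon3\to1,\quad\epsilon\colon1\to2\]
and potential $W=\lambda\delta\alpha\beta+\lambda\delta\gamma+\mu\epsilon\gamma$. Five derivatives have linearly independent quadratic parts. The cubic part of an element of $e_4(\m I+I\m)e_2$ is a multiple of $\beta(\lambda\delta+\mu\epsilon)$, so $\Dd_\alpha W=\beta\lambda\delta$ is a minimal relation. Similarly, so is $\Dd_\beta W$. Thus no arrow is free, although $\alpha$ and $\beta$ lie on no chordless oriented cycle.
\end{enuma}
The rule of \cite{BT}, which attaches a minimal relation to each arrow on a chordless cycle, therefore fails in both directions outside the cyclically oriented case.

\section{Proof of Theorem C}

In this section, $Q$ is connected, $W$ is rigid and $J$ is finite dimensional. The integer gradings of the arrows for which $W$ has degree zero are the $1$-cocycles of $X(Q,W)$. So $\rho$ is the largest rank of the group of degrees of closed walks, over all systems of coordinates and all gradings for which $W$ has degree zero. Equivalently, $\rho+|Q_0|-1$ is the largest dimension of a torus of automorphisms of $F$ which is diagonal in some coordinates and fixes $W$.

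\subsection{Mutation}
Rigidity and finite dimensionality are preserved by mutation, and the quiver of a rigid potential has no $2$-cycles \cite{DWZ}. Take a grading which realises $\rho$, and mutate at a point $z$.

The first step of mutation adds an arrow $[ab]$ for each path $ab$ through $z$, and replaces each arrow $a$ incident to $z$ by a reversed arrow $a^*$. Put $\deg[ab]=\deg a+\deg b$ and $\deg a^*=-\deg a$. Then the new potential has degree zero, and the group of degrees of closed walks is unchanged.

The second step removes $2$-cycles, and can be carried out with homogeneous substitutions \cite[Section 6]{AO}. Each removed arrow has, up to reversal, the same endpoints and degree as some $[ab]$. These are also the endpoints and degree of the walk $(a^*)^{-1}(b^*)^{-1}$, which is not removed. So the group is again unchanged, and $\rho$ cannot decrease. As mutation is an involution, $\rho$ is invariant.

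\subsection{Maximal tori}\label{ss:tori}
Let $\Aut_R(J)$ be the group of automorphisms of $J$ which fix $R$. Its identity component maps onto that of $\Out(J)$. The inner automorphisms in $\Aut_R(J)$ form an extension of $R^\times/\K^\times$ by a unipotent group. So we must prove that a maximal torus $T$ of $\Aut_R(J)$ has dimension $N+\rho+|Q_0|-1$.

Let $S$ be a diagonal torus of the largest dimension fixing $W$. It embeds in $\Aut_R(J)$, and we may assume that $S\subseteq T$. Choose $S$-homogeneous coordinates whose classes in $J$ are $T$-homogeneous. Then the action of $S$ on $F$ extends to $T$. By corollary \ref{ss:factors}, we may also assume that these coordinates decompose $J$ into indecomposable factors. The product of the automorphism groups of the factors acts on $J$. Hence, by maximality,
\begin{equation}\label{eq:T}
T=(\K^\times)^{Q^0}\times T_1\times\dots\times T_N,
\end{equation}
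where $T_i$ is a maximal torus of $\Aut_R(J_i)$.

By lemma \ref{ss:mixed}, $W_i=p_i(W)$ has jacobian ideal $I_i$, and it is fixed by $S$. The ideal $I_i$ is homogeneous, so it contains the derivatives of each $T$-homogeneous component of $W_i$. By lemma \ref{ss:sym}(b), one such component $V_i$ has jacobian ideal $I_i$. Let $\chi_i$ be its weight. It is a character of $T_i$, and it is trivial on $S$.

We claim that $\chi_i$ is nontrivial. Take $L\geq2$ with $\m_i^L\subseteq I_i$, and let $G_i$ be the group of automorphisms of $F_i/\m_i^{2L}$ which preserve $I_i$. Then $T_i$ is a maximal torus of $G_i$. This group acts on the potentials modulo $\m_i^{2L}$ whose derivatives lie in $I_i$, and it preserves the hyperplane $\lambda=0$ of lemma \ref{ss:sym}(b). It acts on the quotient line by a character extending $\chi_i$. Now $V_i$ is rigid, because $J_i$ is a quotient of $J$. By lemma \ref{ss:rigid}, it is right equivalent to each of its nonzero multiples. So this character is surjective, and hence nontrivial on the maximal torus $T_i$.

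By \eqref{eq:T}, the morphism $(\chi_1,\dots,\chi_N)\colon T\to(\K^\times)^N$ is therefore surjective. Its kernel contains $S$, so $\dim S\leq\dim T-N$. Conversely, the kernel fixes $\sum V_i$. This potential has jacobian ideal $I$, so it is rigid and right equivalent to $W$ by lemma \ref{ss:rigid}. Hence $\dim T-N\leq\dim S$. As $\dim S=\rho+|Q_0|-1$, we obtain the required dimension.

\subsection{End of the proof}
The Lie algebra of $T$ consists of derivations of $J$ which act faithfully on $\rr/\rr^2$. On this space, an inner derivation vanishing on $R$ acts as the commutator with an element of $R$. So $\dim\HH^1(J)\geq\dim T-(|Q_0|-1)=N+\rho$.

If $J$ is constricted, then $\Aut_R(J)$ acts diagonally on the arrows, so its identity component is $T$. In characteristic zero, its Lie algebra consists of all derivations vanishing on $R$, and equality follows.

Finally, if $\HH^1(J)=0$, then $N=0$, so that $W=0$. Then $\rho$ is the first Betti number of $Q$, and $\rho=0$ means that $Q$ is a tree. Conversely, the path algebra of a tree has only inner derivations.\qed

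\subsection{Examples}\label{ss:ex2}
\begin{enuma}
\item For a cluster tilted algebra of type $\Delta$, mutation invariance gives $\rho=|\Delta_1|-|\Delta_0|+1$. For the path algebra of the acyclic triangle, $N+\rho=1$, while $\dim\HH^1=2$.

\item Let $(Q,W)$ come from an ideal triangulation of a marked surface of genus $g$ with $b\geq1$ boundary components and any number of punctures. Assume that the surface is not a monogon and that $Q$ is connected. By \cite{Lab}, $W$ is rigid, $J$ is finite dimensional, and flips correspond to mutations.

To compute $\rho$, we may thus choose a triangulation in which each puncture lies in a self-folded triangle inside a digon of its own. Up to scalars, $W$ is then a direct sum of $t$ prime potentials $\alpha\beta\gamma$ and $t'$ prime potentials $\alpha\beta\gamma+\alpha\beta'\gamma'$. The corresponding tori in \eqref{eq:T} have dimensions $3$ and $4$. Hence $\dim T=|Q_1|-t'$ and
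\[\rho=1-(|Q_0|-|Q_1|+t+2t').\]
The bracket is the Euler characteristic of $X(Q,W)$. This complex is glued from contractible pieces in the same pattern as the triangles and digons, so it is homotopy equivalent to the surface with its punctures filled in. Therefore $\rho=2g+b-1$ for every ideal triangulation.

\item Rigidity cannot be dropped. Triangulate the sphere with six punctures as an octahedron. The quiver lies on the sphere and has eight triangular and six square faces. Let $W$ be the sum of the triangles minus the sum of the squares. By \cite{Lad}, $J$ has a basis consisting of the proper subpaths of the squares and one cycle at each point. So $J$ is constricted, and a derivation vanishing on $R$ is given by weights on the arrows.

The relation $\Dd_aW$ forces the two faces containing $a$ to have the same total weight. So all faces have the same weight $c$. Summing over all arrows gives $8c=6c$. If the characteristic is not two, then $c=0$, so the weights form a $1$-cocycle on the sphere and the derivation is inner. Thus $\HH^1(J)=0$, although $N\geq1$.
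\end{enuma}

\begin{thebibliography}{99}
\bibitem{Am} C. Amiot, Cluster categories for algebras of global dimension 2 and quivers with potential, \emph{Ann. Inst. Fourier} 59 (2009).
\bibitem{AO} C. Amiot and S. Oppermann, Cluster equivalence and graded derived equivalence, \emph{Doc. Math.} 19 (2014).
\bibitem{ABCP} I. Assem, T. Br\"ustle, G. Charbonneau-Jodoin and P.-G. Plamondon, Gentle algebras arising from surface triangulations, \emph{Algebra Number Theory} 4 (2010).
\bibitem{ABS} I. Assem, T. Br\"ustle and R. Schiffler, Cluster-tilted algebras as trivial extensions, \emph{Bull. Lond. Math. Soc.} 40 (2008).
\bibitem{ABDLS} I. Assem, J. C. Bustamante, J. Dionne, P. Le Meur and D. Smith, Representation theory of partial relation extensions, \emph{Colloq. Math.} 155 (2019); arXiv:1604.01269.
\bibitem{ABTV} I. Assem, J. C. Bustamante, S. Trepode and Y. Valdivieso, From the potential to the first Hochschild cohomology group of a cluster tilted algebra, arXiv:1905.06619.
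\bibitem{BT} M. Barot and S. Trepode, Cluster tilted algebras with a cyclically oriented quiver, \emph{Comm. Algebra} 41 (2013).
\bibitem{BR} B. Briggs and L. Rubio y Degrassi, Maximal tori in $HH^1$ and the fundamental group, arXiv:2109.03704.
\bibitem{BIRS} A. B. Buan, O. Iyama, I. Reiten and D. Smith, Mutation of cluster-tilting objects and potentials, \emph{Amer. J. Math.} 133 (2011).
\bibitem{BMRRT} A. B. Buan, B. Marsh, M. Reineke, I. Reiten and G. Todorov, Tilting theory and cluster combinatorics, \emph{Adv. Math.} 204 (2006).
\bibitem{BMR06} A. B. Buan, B. Marsh and I. Reiten, Cluster-tilted algebras of finite representation type, \emph{J. Algebra} 306 (2006).
\bibitem{BMR07} A. B. Buan, B. Marsh and I. Reiten, Cluster-tilted algebras, \emph{Trans. Amer. Math. Soc.} 359 (2007).
\bibitem{BMR08} A. B. Buan, B. Marsh and I. Reiten, Cluster mutation via quiver representations, \emph{Comment. Math. Helv.} 83 (2008).
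\bibitem{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
\bibitem{BK} M. C. R. Butler and A. D. King, Minimal resolutions of algebras, \emph{J. Algebra} 212 (1999).
\bibitem{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, Quivers with potentials and their representations I: Mutations, \emph{Selecta Math.} 14 (2008).
\bibitem{Du} M. J. Dunwoody, Accessibility and groups of cohomological dimension one, \emph{Proc. London Math. Soc.} 38 (1979).
\bibitem{Gi} V. Ginzburg, Calabi--Yau algebras, arXiv:math/0612139.
\bibitem{Ha} D. K. Harrison, A Grothendieck ring of higher degree forms, \emph{J. Algebra} 35 (1975).
\bibitem{HZ} Z. Hua and G. Zhou, Finite determinacy and rigidity of quiver potentials, arXiv:2610.35466.
\bibitem{K11} B. Keller, Deformed Calabi--Yau completions, \emph{J. Reine Angew. Math.} 654 (2011).
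\bibitem{K18} B. Keller, Singular Hochschild cohomology via the singularity category, \emph{C. R. Math. Acad. Sci. Paris} 356 (2018); corrected version arXiv:1809.05121.
\bibitem{KR} B. Keller and I. Reiten, Cluster-tilted algebras are Gorenstein and stably Calabi--Yau, \emph{Adv. Math.} 211 (2007).
\bibitem{KY} B. Keller and D. Yang, Derived equivalences from mutations of quivers with potential, \emph{Adv. Math.} 226 (2011).
\bibitem{Lab} D. Labardini-Fragoso, Quivers with potentials associated to triangulated surfaces, \emph{Proc. Lond. Math. Soc.} 98 (2009).
\bibitem{Lad} S. Ladkani, On Jacobian algebras from closed surfaces, arXiv:1207.3778.
\bibitem{Mi} J. Milnor, A unique decomposition theorem for 3-manifolds, \emph{Amer. J. Math.} 84 (1962).
\bibitem{Ri} C. M. Ringel, Finite dimensional hereditary algebras of wild representation type, \emph{Math. Z.} 161 (1978).
\bibitem{St} J. R. Stallings, On torsion-free groups with infinitely many ends, \emph{Ann. of Math.} 88 (1968).
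\bibitem{Tu} V. G. Turaev, Three-dimensional Poincar\'e complexes: homotopy classification and splitting, \emph{Math. USSR-Sb.} 67 (1990).
\end{thebibliography}

\end{document}
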